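\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^{\imath}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\bb}{\mathsf b}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
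\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Decomposition of quantum symmetric spaces at roots of $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coordinate algebra of a quantum symmetric space is a semisimple module for generic parameter, but not at a root of $1$. We determine its indecomposable summands for every irreducible symmetric pair and every complex root of $1$ of odd order (prime to $3$ in type $G_2$). They correspond to the orbits of a relative affine Weyl group, except that for quasi-split pairs certain explicit orbits break into finite-dimensional projective modules. We also prove that the coordinate algebra is self-dual, and that a simple module is spherical exactly when its two Steinberg factors are.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

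\subsection{}
Let $G$ be a simply connected complex semisimple group and $K$ the fixed point subgroup of an involution. Harmonic analysis on $K\backslash G$ begins with the Cartan--Helgason decomposition
\begin{equation}\label{eq:CH}
\C[K\backslash G]\cong\bigoplus_{\la\in\Lambda^+}V(\la),
\end{equation}
where $\Lambda^+$ is the set of dominant elements in the lattice $\Lambda$ of spherical weights. A quantum symmetric pair $(\U,\Ui)$ deforms this algebra, and \eqref{eq:CH} persists for generic parameter \cite{Le03}.

\subsection{}
Bao and Sale \cite{BSa21} constructed the quantum Frobenius morphism for $\Ui$ at a root of $1$ of odd order $l$. Bao and Song \cite{BSo24} constructed an integral form of the quantum symmetric space. Its specialization $A$ at such a root has a filtration by the dual Weyl modules $\nabla(\la)$, $\la\in\Lambda^+$. Song and Zhang developed the ring theory of $\Ui$ and of $A$ at roots of $1$ \cite{SZ26a,SZ26b}. In particular, $A$ is finite and projective over a central copy of $\C[K\backslash G]$.

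These results do not say which of the $\nabla(\la)$ are glued together, that is, what replaces \eqref{eq:CH}. For the symmetric space $G=(G\times G)/G$, this is the problem of finding the blocks. It was solved by Donkin \cite{Do80} in positive characteristic and by Thams \cite{Th94} for quantum groups. The counterpart of $O_n\backslash GL_n$ for symmetric groups is the Foulkes module, whose summands were found by Hemmer and Turek \cite{HT26}, building on \cite{GW15}. We know of no earlier answer for general symmetric pairs.

\subsection{}
We solve the problem for all irreducible pairs. Let $W^\imath$ be the relative Weyl group and $\Gamma\subset\Lambda$ the lattice of spherical roots. The group $W^\imath_l=W^\imath\ltimes l\Gamma$ acts on $\Lambda$, with $W^\imath$ fixing the weight $\ka=(l-1)(\rho-\rho_\bullet)$. Put
\begin{equation}\label{eq:Omega}
\Omega=\begin{cases}
\{y\in\Lambda : |\langle\alpha^\vee,y\rangle|<l\text{ for all roots }\alpha\},&\text{for split pairs};\\
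\{0\},&\text{for the other quasi-split pairs};\\
\emptyset,&\text{otherwise}.
\end{cases}
\end{equation}
Theorem~\ref{thm:main} states that the decomposition of $A$ into indecomposable modules is
\begin{equation}\label{eq:main}
A\cong\bigoplus_{\mathbf o}A_{\mathbf o}\ \oplus\ \bigoplus_{\nu\in\Lambda^+}\ \bigoplus_{y\in\Omega\cap\Lambda^+}T(\ka+l\nu+y).
\end{equation}
Here $\mathbf o$ runs over the finitely many $W^\imath_l$-orbits outside $\ka+l\Lambda+\Omega$. The module $A_{\mathbf o}$ is filtered by all the $\nabla(\la)$ with $\la\in\mathbf o\cap\Lambda^+$. The tilting modules in the second sum are finite-dimensional and projective.

\subsection{}
The proof yields two further results. First, for $\la_0$ restricted, the simple module $L(\la_0+l\la_1)$ is spherical if and only if $L(\la_0)$ is spherical and $\la_1\in\Lambda^+$ (Theorem~\ref{thm:St}). Second, the leading term of the Haar functional, whose poles have bounded order, makes $A$ self-dual (Theorem~\ref{thm:dual}).

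\subsection{}
The difficulty in \eqref{eq:main} is to prove indecomposability. The usual arguments for blocks use extensions between simple modules, and these give no information on whether an extension splits inside $A$.

We use the Frobenius morphism instead. It embeds copies of $\C[K\backslash G]$ in the socle of $A$. Positivity of the $L^2$ product on the compact symmetric space then forces every summand to be either finite-dimensional or periodic under $l\Gamma$. For a periodic summand, invariance under $W^\imath$ reduces to real rank one. There we treat all types at once, by computing a trace of the ribbon element to first order in two ways.

Some ingredients are borrowed. Truncation to Levi subgroups goes back to Donkin. The operators of \S\ref{sub:op} are modelled on the use of the $R$-matrix in the symmetry identity for Macdonald polynomials \cite{EK96}. The Weyl group invariance of their eigenvalues is a form of a theorem of Letzter \cite{Le03}, which we reprove in our normalization.

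Our proof needs characteristic $0$. We do not obtain the analogue of \eqref{eq:main} in characteristic $p$. Theorem~\ref{thm:St} reduces sphericity to the finitely many restricted weights, but does not decide it for them.

\subsection{}
Section~\ref{sec:2} fixes notation and lists the results we quote. Section~\ref{sec:3} determines the shape of the socle and proves periodicity. Section~\ref{sec:4} contains the duality and the rank one argument. The decomposition is completed in Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

Our conventions are those of \cite{Lu93,BW18}.

\subsection{Root data and symmetric pairs}
\subsubsection{}
Fix a simply connected root datum $(Y,X,\dots)$ of finite type $(\I,\cdot)$. It has simple roots $\alpha_i$, root lattice $Q$, positive roots $\Phi^+$, Weyl group $W$ and dominant weights $X^+$. The invariant form $(\,,)$ satisfies $(\alpha,\alpha)=2$ for short roots. We call the numbers $\langle i,\la\rangle$ the coordinates of $\la$, and put $\la^*=-w_0\la$. Throughout, $l\ge3$ is odd, and prime to $3$ in type $G_2$. A weight is \emph{restricted} if its coordinates lie in $[0,l-1]$.

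Let $(\I_\bullet,\tau)$ be an admissible pair with $\I_\circ=\I\setminus\I_\bullet$ nonempty. We assume it is irreducible: $\I$ is connected, or has two components exchanged by $\tau$. It is \emph{quasi-split} if $\I_\bullet=\emptyset$, and \emph{split} if moreover $\tau=1$. The symbols $W_\bullet,w_\bullet,\Phi^+_\bullet,\rho_\bullet$ refer to $\I_\bullet$.

\subsubsection{}
Let $\theta=-w_\bullet\tau$, and let $\mathfrak a\subset X\otimes\mathbb R$ be its $(-1)$-eigenspace. Thus $\mathfrak a$ is defined by $\langle j,x\rangle=0$ for $j\in\I_\bullet$ and $\langle i,x\rangle=\langle\tau i,x\rangle$ for $i\in\I_\circ$. Set
\[
\Lambda=(1-\theta)X,\qquad\Gamma=(1-\theta)Q,\qquad\Lambda^+=\Lambda\cap X^+,\qquad\Gamma^+=\Gamma\cap X^+.
\]
The elements $\sigma_i=\alpha_i-\theta\alpha_i$, for $i\in\I_\circ/\tau$, form a basis of $\Gamma$. Since $2(X\cap\mathfrak a)\subset\Lambda$ and $l$ is odd, we have
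\begin{equation}\label{eq:sat}
\Lambda\cap lX=l\Lambda.
\end{equation}

The group $W^\imath$ is generated by the reflections $r_i$ of $\mathfrak a$ in the $\sigma_i$. It preserves $\Lambda$, with fundamental domain $\Lambda^+$, and $r_i\mu-\mu\in\Z\sigma_i$ for $\mu\in\Lambda$. Each element of $W^\imath$ is induced by an element of $W$ fixing $\rho_\bullet$.

The projection of $\rho$ to $\mathfrak a$ is $\rho_\circ=\rho-\rho_\bullet$, and $\ka=(l-1)\rho_\circ$ lies in $\Lambda^+$. The group $W_l^\imath=W^\imath\ltimes l\Gamma$ acts on $\Lambda$ by translations and by $w\star\la=w(\la-\ka)+\ka$. For $w\in W^\imath$ we have
\begin{equation}\label{eq:star}
w\star\la\in\la+\Gamma,\qquad w\star\la+\rho_\circ\in w(\la+\rho_\circ)+lQ.
\end{equation}

\subsubsection{}
Let $G$ be the complex group of the root datum, $H$ its maximal torus, and $K=G^\theta$. We use the following standard facts; see \cite[\S26]{Ti11}.

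The group $K$ is connected. Its Lie algebra is generated by $\mathfrak h^\theta$, the root vectors for $\I_\bullet$, and the elements $x+\theta x$ with $x\in\mathfrak g_{-\alpha_i}$, $i\in\I_\circ$. Let $P_\bullet$ be the standard parabolic subgroup for $\I_\bullet$, with Levi factor $G_\bullet$. Then $KP_\bullet$ is open, and the same holds for the opposite parabolic. The group $K_\bullet=K\cap P_\bullet$ is normal in $G_\bullet$, and the quotient is a torus with character lattice $\Lambda$. The highest weights of $\C[N_G(K)\backslash G]$ form the set $\Gamma^+$.

\subsection{Quantum groups}
Fix a primitive root $\ep=\exp(2\pi\sqrt{-1}\,m/l)$ and put $\cO=\C[[\hbar]]$. For $r\in\Q$ set
\[
v^r=\exp\big(r(2\pi\sqrt{-1}\,m/l+\hbar)\big)\in\cO,
\]
with reduction $\ep^r$. By a \emph{module} we mean a locally finite module of type $1$ over Lusztig's form of $\U$ at $v=\ep$. A subscript $\cO$ indicates an $\cO$-free lift.

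We write $\Delta(\la),\nabla(\la),L(\la),T(\la)$ for the Weyl, dual Weyl, simple and indecomposable tilting modules, and $\chi(\la)=\ch\nabla(\la)$. Representations of $G$ are regarded as modules through the Frobenius morphism. Let $\uu$ be the small quantum group, generated by the $E_i,F_i,K_\mu$, with triangular parts $\uu^\pm$. The following facts are in \cite{Lu90,APW92,An92} and \cite[Appendix H]{Ja03}.

\begin{enumerate}
\item[(Q1)] For $\la_0$ restricted and $\la_1\in X^+$, we have $L(\la_0+l\la_1)=L(\la_0)\otimes V(\la_1)$. The $L(\la_0)$ are the simple $\uu$-modules. The socle of a module $M$ equals its $\uu$-socle $\bigoplus_{\la_0}L(\la_0)\otimes\Hom_\uu(L(\la_0),M)$.
\item[(Q2)] The projective cover and the injective hull of $L(\la_0+l\la_1)$ are both $T(2(l-1)\rho+w_0\la_0+l\la_1)$. Tilting modules lift to $\cO$, and lifts of projective modules are projective. For $y$ restricted and $\nu\in X^+$,
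\[
\ch T((l-1)\rho+l\nu+y)=\chi((l-1)\rho+l\nu)\,\phi_y,
\]
where $\phi_y\in\Z[X]^W$ has highest weight $y$ and does not depend on $\nu$.
\item[(Q3)] $\Ext^1(\Delta(\la),\nabla(\mu))=0$, also over $\cO$. Suppose $M$ has a good filtration. Then so do its direct summands. The largest submodule $M_{\le\la}$ with all weights $\le\la$ is filtered by the factors $\nabla(\mu)$ of $M$ with $\mu\le\la$.
\end{enumerate}

\subsection{Quantum symmetric spaces}
\subsubsection{}
The right coideal subalgebra $\Ui$ is generated by $E_j,F_j$ for $j\in\I_\bullet$, by $K_\mu$ for $\mu\in Y^\theta$, and by
\[
B_i=F_i+\varsigma_i\mathtt T_{w_\bullet}(E_{\tau i})\widetilde K_i^{-1}\qquad(i\in\I_\circ).
\]
The parameters $\varsigma_i\in\pm v^\Z$ are chosen as in \cite{BSo24,SZ26b}.

Let $A_\cO$ be the subalgebra of Lusztig's quantized coordinate algebra of $G$ over $\cO$ defined by $f(xy)=\varepsilon(x)f(y)$ for $x\in\Ui$. It is a module algebra under right translation. Put $A=A_\cO/\hbar A_\cO$. We quote two results.

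\begin{enumerate}
\item[(S1)] \cite[\S\S3--4]{BSo24} The modules $A_\cO$ and $A$ have good filtrations in which $\nabla(\la)$ occurs once for each $\la\in\Lambda^+$, and nothing else occurs. The algebra $A$ is the algebra of all $\Ui$-invariants in the quantized coordinate algebra at $\ep$.
\item[(S2)] \cite[Theorem 4.1]{BSa21}, \cite[Theorem A]{SZ26b} The dual of the Frobenius morphism embeds $Z=\C[K\backslash G]$ in the center of $A$.
\end{enumerate}

Composing with evaluation at $1$ identifies $\Hom(V,A)$ with the space of $\Ui$-invariant functionals on $V$, and likewise over $\cO$. A simple module is \emph{spherical} if this space is nonzero.

\subsubsection{}
By (S1), the highest weight vectors of $A$ are the multiples of vectors $f_\la$, one for each $\la\in\Lambda^+$. The algebra $A$ is a domain, since the quantized coordinate algebra is one \cite{DCL94}. So $f_\la^l$ is a nonzero highest weight vector of $Z$. It does not vanish at $1$ because $KP_\bullet$ is open. We can therefore normalize $f_\la(1)=1$, and then $f_\la f_\mu=f_{\la+\mu}$. For the same reason, lowest weight vectors of $A$ do not vanish at $1$.

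The generators of $\Ui$ are homogeneous for the grading by $X/\Gamma$. Hence the components of an invariant vector or functional along the cosets of $\Gamma$ are invariant. This gives an algebra grading by submodules
\[
A=\bigoplus_{c\in\Lambda/\Gamma}A^c,
\]
where $A^c$ consists of the functions supported on left weights in $c$. We have $f_\la\in A^{\la+\Gamma}$. The same holds over $\cO$.

\section{The socle and periodicity}\label{sec:3}

\subsection{}
For $h\in\End(A)$ define $\hat h\colon\Lambda^+\to\C$ by $hf_\la=\hat h(\la)f_\la$.

\begin{definition}
We write $\la\sim\mu$ if $\hat h(\la)=\hat h(\mu)$ for all $h\in\End(A)$. The equivalence classes of $\sim$ are simply called \emph{classes}.
\end{definition}

Each class lies in one coset of $\Gamma$. If $f_\mu$ lies in the submodule generated by $f_\la$, then $\la\sim\mu$.

\begin{lem}\label{lem:classes}
\begin{enumerate}
\item Let $M$ be $A$ or $A^c$, and let $\varphi$ be a function on $\Lambda^+$. Suppose $M$ is the increasing union of submodules $M_n$, each a finite sum of truncations $M_{\le\la}$. If each $M_n$ has an endomorphism acting on every $f_\la\in M_n$ by $\varphi(\la)$, then so does $M$.
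\item There is a decomposition $A=\bigoplus_\pi A_\pi$ indexed by the classes. The module $A_\pi$ has a local endomorphism ring and a good filtration with factors $\nabla(\la)$, $\la\in\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Endomorphisms of $M_{n+1}$ preserve $M_n$. So the endomorphisms in question form an inverse system of nonempty finite-dimensional affine spaces. Such a system has a nonempty limit.

(2) On any finite set of weights, the functions $\hat h$ form a unital algebra separating the classes. By (1), there is an $h$ such that $\hat h$ takes distinct values on distinct classes. It is locally finite, and we let the $A_\pi$ be its generalized eigenspaces. An endomorphism of $A_\pi$ acts on all the factors $\nabla(\la)$ by the same scalar. It is thus a scalar plus a locally nilpotent map.
\end{proof}

We write $e_\pi$ for the projection onto $A_\pi$. Our task is to find the classes.

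\subsection{}
We begin with the socle.

\begin{thm}\label{thm:St}
Let $\la_0$ be restricted. Then $\cV=\Hom_\uu(L(\la_0),A)$ is either zero or isomorphic to $Z$ as a $G$-equivariant $Z$-module. Consequently $L(\la_0+l\la_1)$ is spherical if and only if $L(\la_0)$ is spherical and $\la_1\in\Lambda^+$.
\end{thm}

\begin{proof}
Suppose $\cV\ne0$. As an equivariant $Z$-module, it is $\Ind_K^GE$ for a rational $K$-module $E$. By (Q1), each highest weight $\nu$ of $\cV$ has multiplicity one and satisfies $\la_0+l\nu\in\Lambda^+$. By \eqref{eq:sat}, these $\nu$ lie in one coset of $\Lambda$. They also lie in $\mathfrak a$, because the equations for $\mathfrak a$ pass from a dominant weight to its two digits. In particular they are characters of $P_\bullet$.

Invert a highest weight vector of $Z$ whose nonvanishing locus is the open orbit $K_\bullet\backslash P_\bullet$, and take invariants under the unipotent radical of $P_\bullet$. This turns $\cV$ into $\Ind_{K_\bullet}^{G_\bullet}E$. By the preceding paragraph, the result is a sum of distinct characters lying in $\mathfrak a$ and in one coset of $\Lambda$. So it has rank one over $\C[\Lambda]$. Thus $E$ is a character of $K$, and its differential vanishes on $\mathfrak h^\theta$.

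Choose $t\in H$ with $\alpha_i(t)=-1$ for $i\in\I_\circ$ and $\alpha_j(t)=1$ for $j\in\I_\bullet$. Then $t$ is trivial on $\Gamma$. Multiplying each $A^c$ by $c(t)$ is an automorphism of the module algebra $A$. On $Z$ it is left translation by $t^l\in N_G(K)$. It induces a semilinear equivariant automorphism of $\cV$, so $E$ is invariant under conjugation by $t^l$.

This conjugation negates the generators $x+\theta x$ of $\operatorname{Lie}K$. The root vectors for $\I_\bullet$ lie in the derived algebra. Hence the differential of $E$ kills all generators, and $E$ is trivial since $K$ is connected. The last assertion follows from (Q1) and \eqref{eq:CH}.
\end{proof}

The highest weights of the socle of $A$ therefore form finitely many \emph{layers} $\la_0+l\Lambda^+$. Every class meets some layer.

\subsection{}
We say that a function on $\Lambda^+$ is \emph{periodic} if it takes equal values at weights congruent modulo $l\Gamma$. It then extends uniquely to an $l\Gamma$-invariant function on $\Lambda$, which we denote by the same symbol.

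\begin{prop}\label{prop:dich}
\begin{enumerate}
\item If the class $\pi$ is infinite, then $\hat e_\pi$ is periodic.
\item For $\la,\nu\in\Lambda^+$, the class of $\la$ is finite if and only if the class of $\la+l\nu$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_c\subset G_c$ be compatible compact forms, and give $Z$ the $L^2$ product of $K_c\backslash G_c$. Then $Z=\bigoplus_{\nu\in\Lambda^+}Z_\nu$ is an orthogonal sum, with $Z_\nu\cong V(\nu)$ and $\overline{Z_\nu}=Z_{\nu^*}$. Rescale an orthonormal basis of $Z_\nu$ to a basis $(z_k)$ with $\sum_k\bar z_kz_k=1$. The tensor $\sum_k\bar z_k\otimes z_k$ is invariant. So for every $h\in\End(A)$ we obtain
\[
\Pi_\nu h=\sum_k\bar z_k\circ h\circ z_k\in\End(A).
\]

Fix a layer $\la_0+l\Lambda^+$ and identify the corresponding $\cV$ with $Z$. The idempotent $e_\pi$ acts on $\cV$ as the orthogonal projection onto
\[
Z_\pi=\bigoplus_{\la_0+l\mu\in\pi}Z_\mu.
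\]
For any unit vector $\xi\in Z_\mu$, we find
\begin{equation}\label{eq:prob}
\widehat{\Pi_\nu e_\pi}(\la_0+l\mu)=\sum_k\|e_\pi(z_k\xi)\|^2\in[0,1].
\end{equation}
This number is $1$ exactly when $Z_\nu Z_\mu\subset Z_\pi$, and $0$ exactly when $Z_\nu Z_\mu\perp Z_\pi$. By the definition of $\sim$, it depends only on the class of $\la_0+l\mu$. Let $\pi_0$ be the class of $\la_0$. There are two cases.

\emph{Case 1: $Z_{\pi_0}=\C$.} Suppose $\la_0+l\mu\sim\la_0+l\mu'$. The space $Z_{\mu^*}Z_\mu$ is not orthogonal to $1$. By \eqref{eq:prob}, neither is $Z_{\mu^*}Z_{\mu'}$, so $\mu=\mu'$. Thus each class meets the layer at most once. We call such a layer \emph{separated}.

\emph{Case 2: $Z_{\pi_0}\ne\C$.} Let $Z_\mu\subset Z_{\pi_0}$ and $Z_\nu\subset Z_\pi$. Since $Z_\nu Z_0\subset Z_\pi$, formula \eqref{eq:prob} gives $Z_\nu Z_\mu\subset Z_\pi$. So $Z_{\pi_0}$ is a subalgebra, and every $Z_\pi$ is a module over it. Taking $\nu=\mu^*$ and using $1\in Z_{\mu^*}Z_\mu$, we see that $Z_{\pi_0}$ is stable under complex conjugation.

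By the Stone--Weierstrass theorem, $Z_{\pi_0}$ is the algebra of $G_c$-finite functions on $K'\backslash G_c$, for a closed subgroup $K_c\subset K'\subsetneq G_c$. The isotropy representation of an irreducible compact symmetric space is irreducible over $\mathbb R$. So $K'$ has identity component $K_c$ and normalizes it. It follows that
\begin{equation}\label{eq:per}
Z_\nu Z_\pi\subset Z_\pi\qquad\text{for all }\nu\in\Gamma^+\text{ and all classes }\pi.
\end{equation}
We call such a layer \emph{periodic}.

Now take $0\ne\nu\in\Gamma^+$. The function $\widehat{\Pi_\nu e_\pi}$ equals $1$ at the points of $\pi$ in periodic layers. It is less than $1$ at the points of $\pi$ in separated layers, because $Z_\nu Z_\mu\supset Z_{\nu+\mu}$. As it is constant on $\pi$, the class meets only one kind of layer. If these are separated, then $A_\pi$ has a socle of finite length, and is finite-dimensional by (Q2). If they are periodic, then $\pi$ is infinite.

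Finally, let $\la\in\pi$ and $\nu\in\Lambda^+$, and let $\pi'$ be the class of $\la+l\nu$. Choose a nonzero $\uu$-homomorphism $\xi\colon L(\la_0)\to\uu f_\la\subset A_\pi$. The element $f_{l\nu}\in Z$ is $\uu$-invariant and is not a zero divisor. So $f_{l\nu}\xi$ is a nonzero homomorphism into $\uu f_{\la+l\nu}\subset A_{\pi'}$. Hence $\pi$ and $\pi'$ meet a common layer, which proves (2).

If $\pi$ is infinite and $\nu\in\Gamma^+$, then \eqref{eq:per} gives $\pi'=\pi$. Two dominant weights congruent modulo $l\Gamma$ have a common translate by elements of $l\Gamma^+$. Together with (2), this proves (1).
\end{proof}

\section{Duality and reflections}\label{sec:4}

The aim of this section is the following statement. Its proof rests on a duality and a reduction to real rank one.

\begin{prop}\label{prop:refl}
If $h\in\End(A)$ and $\hat h$ is periodic, then $\hat h$ is $W_l^\imath$-invariant.
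\end{prop}

\subsection{}
The module $A_\cO[\hbar^{-1}]$ is semisimple. Let $\int$ be its projection onto the constants. The poles of $\int$ on $A_\cO$ have bounded order, for the following reason.

Let $P_\cO$ lift the projective cover of the trivial module. For a submodule $N\subset A_\cO$ of finite rank with $\int N\neq0$, a surjection $P_\cO\to\int N$ lifts to $N$. So $\int A_\cO$ is the sum of the $\int\phi(P_\cO)$ with $\phi\in\Hom(P_\cO,A_\cO)$. This $\cO$-module is finitely generated, since $P_\cO$ has a finite Weyl filtration.

Write $\int A_\cO=\hbar^{-a}\cO$ and define an invariant form
\[
\bb\colon A_\cO\otimes A_\cO\to\cO,\qquad\bb(g,f)=\hbar^a\textstyle\int gf.
\]
Its reduction to $A$ is nonzero and is also denoted by $\bb$. It pairs $A^c$ with $A^{-c}$.

\begin{thm}\label{thm:dual}
The map $f\mapsto\bb(\cdot,f)$ identifies $A$ with the largest locally finite submodule of type $1$ in $A^*$. For every finite-dimensional projective module $P$, it induces an isomorphism
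\begin{equation}\label{eq:perfect}
\Hom(P_\cO,A_\cO)\xrightarrow{\ \sim\ }\Hom(A_\cO\otimes P_\cO,\cO).
\end{equation}
\end{thm}

\begin{proof}
The kernel of the map on $A$ is a submodule and a proper left ideal. If it is nonzero, it contains some $f_\la$, and hence $f_\la^l\in Z$. It then meets $Z$ in a nonzero $G$-stable ideal, so it contains $1$. This is a contradiction, and the map is injective.

By (S1) and projectivity, the two sides of \eqref{eq:perfect} have finite filtrations, with subquotients
\begin{equation}\label{eq:subq}
\Hom(P_\cO,\nabla_\cO(\la))\qquad\text{and}\qquad\Hom(P_\cO,\Delta_\cO(\la^*))\qquad(\la\in\Lambda^+)
\end{equation}
respectively. Both sides commute with reduction modulo $\hbar$. They are free of the same rank, since $\Lambda^+$ is stable under $\la\mapsto\la^*$. The map \eqref{eq:perfect} is injective modulo $\hbar$, so it is bijective. The first assertion follows because every finite-dimensional module is a quotient of some $P$.
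\end{proof}

In particular, each $h\in\End(A)$ has an adjoint $h^\dagger\in\End(A)$, with $\bb(hg,f)=\bb(g,h^\dagger f)$.

\begin{lem}\label{lem:free}
Let $g\in A$ have weight $-\la$, and suppose $\bb(g,f_\la)\ne0$.
\begin{enumerate}
\item $E_j^{l-1}g\ne0$ for all $j\in\I$.
\item The submodule generated by $g$ contains some $f_\mu$ with $\mu\in2\ka-\la+l\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p\colon A\to\bar A$ be the projection onto the $\uu$-coinvariants. As $\uu$ is normal, $\bar A$ is a $G$-equivariant $Z$-module, and so it is torsion free. The hypothesis implies $p(gf_\la)\ne0$.

Suppose that $x\in\uu^+$ is homogeneous, and that $xg_0=z$ is a nonzero element of $Z$ for some $g_0\in A$. With $S$ the antipode, invariance of $p$ gives
\[
0\ne z\,p(gf_\la)=p\big((xg_0)\,gf_\la\big)=p\big(g_0\cdot S(x)(gf_\la)\big).
\]
Here $S(x)$ is the product of a grouplike element and some $x'\in\uu^+$ of the same degree as $x$. Since $x'(gf_\la)=(x'g)f_\la$, we get $x'g\ne0$. We shall find such $x$ in the degrees $(l-1)\alpha_j$ and $2\ka$.

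Take $\eta\in l\Lambda^+$ whose coordinates in $\I_\circ$ are all large. The extremal weight spaces of $A_{\le\eta}$ lie in $Z$, and map isomorphically to those of $\nabla(\eta)$. By contravariant duality, it suffices to find an element of $\uu^-$ of the opposite degree that does not kill some extremal vector $v_{w\eta}\in\Delta(\eta)$.

For the degree $(l-1)\alpha_j$, choose $w$ with $\langle j,w\eta\rangle\ge l-1$. This is possible because $\alpha_j$ is conjugate to a positive root outside $\Phi^+_\bullet$. Then $F_j^{(l-1)}v_{w\eta}$ is a canonical basis element, so it is nonzero. This proves (1).

For the degree $2\ka$, use a PBW basis with the root vectors for $\Phi^+_\bullet$ on the right. In bounded degrees, the annihilator of $v_\eta$ in the negative part of the quantum group is spanned by the monomials involving these root vectors. So $\prod_{\alpha\in\Phi^+\setminus\Phi_\bullet^+}F_\alpha^{(l-1)}$ does not kill $v_\eta$. Thus $x'g\ne0$ for some $x'\in\uu^+$ of degree $2\ka$.

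Choose a homogeneous $x''\in\uu^+$ of maximal degree with $x''x'g\ne0$. All degrees in $\uu^+$ are at most $2(l-1)\rho=2\ka+2(l-1)\rho_\bullet$. So the degree $\gamma$ of $x''$ is a sum of simple roots in $\I_\bullet$. The vector $x''x'g$ is killed by every $E_i$, and the space of such vectors is stable under the $E_i^{(l)}$. Applying these, we reach a multiple of some $f_\mu$ with $\mu\in2\ka-\la+\gamma+lQ$. Now apply $1-\theta$. It gives $2(\mu+\la-2\ka)\in l\Gamma$, and (2) follows as $l$ is odd.
\end{proof}

\subsection{}
In this subsection the pair has real rank one, so that $\Lambda^+=\N\omega$ for some $\omega$. Then $\la^*=\la$ on $\Lambda$, and $2\Lambda\subset\Gamma$.

\begin{lem}\label{lem:rank1}
Let $c\in\Lambda/\Gamma$ and $h\in\End(A^c)$. If $\hat h$ is periodic on $c$, then $\hat h(2\ka-\la)=\hat h(\la)$ for all $\la\in c$.
\end{lem}

\begin{proof}
Passing to spectral projections, we may assume $h$ is an idempotent $e$. Since $c=-c$, the adjoint $e^\dagger$ is also an idempotent of $A^c$.

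\emph{Step 1.} Let $\la\in c\cap\Lambda^+$. If $e^\dagger f_\la=f_\la$, then $\bb(\cdot,f_\la)$ is nonzero on $eA^c$. By Lemma~\ref{lem:free}(2), $eA^c$ contains some $f_\mu$ with
\[
\mu\in(2\ka-\la+l\Lambda)\cap c=2\ka-\la+l\Gamma.
\]
If $e^\dagger f_\la=0$, the same argument applies to $1-e$. Therefore $\widehat{e^\dagger}(\la)=\hat e(2\ka-\la)$.

Put $a(\la)=\hat e(2\ka-\la)-\hat e(\la)$ for $\la\in c$, and $a=0$ on the rest of $\Lambda$. We must show that this periodic function vanishes.

\emph{Step 2.} Let $\cH$ be a free $\cO$-module of finite rank and $\Theta\in\End(\cH)$. Let $\bar e$ be an idempotent on $\cH/\hbar\cH$ that commutes with $\Theta$ modulo $\hbar$. Two idempotent lifts of $\bar e$ are conjugate by some $1+\hbar u$, and $\tr([u,\bar e]\Theta)\equiv0$ modulo $\hbar$. Hence $\tr(\tilde e\Theta)$ modulo $\hbar^2$ does not depend on the lift $\tilde e$. If $\bar e$ preserves the reduction of a filtration by direct summands, we can choose $\tilde e$ to preserve that filtration.

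Apply this to $\cH=\Hom(P_\cO,A^c_\cO)$, for $P$ projective. Let $\bar e$ be induced by $e^\dagger$, and let $\Theta$ be induced by the ribbon element acting on $P_\cO$. By \eqref{eq:perfect}, $\cH$ is also $\Hom(A^c_\cO\otimes P_\cO,\cO)$, and in this description $\bar e$ is induced by $e$. So $\cH$ has two filtrations, with the subquotients \eqref{eq:subq} for $\la\in c\cap\Lambda^+$.

In both filtrations, the subquotient for $\la$ has rank $m_\la=\dim\Hom(P,\nabla(\la))$. The operator $\Theta$ acts on it by $v^{C(\la)}$, where $C(\la)=(\la,\la+2\rho)$. The idempotent $\bar e$ acts by $\widehat{e^\dagger}(\la)$ in the first filtration, and by $\hat e(\la)$ in the second. Comparing the two traces gives
\[
\sum_{\la\in\Lambda^+}a(\la)\,m_\la\,v^{C(\la)}\equiv0\pmod{\hbar^2}.
\]
The coefficient of $\hbar$ is
\begin{equation}\label{eq:trace}
\sum_{\la\in\Lambda^+}b(\la)\,m_\la=0,\qquad\text{where }b(\la)=a(\la)\,\ep^{C(\la)}\,C(\la).
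\end{equation}
As a function on $\Z\omega$, $b$ is a periodic sequence times a polynomial of degree two.

\emph{Step 3.} Put
\[
\delta_l=\sum_{w\in W}\sgn(w)e^{lw\rho},\qquad\delta_\bullet=\sum_{w\in W_\bullet}\sgn(w)e^{w\rho}.
\]
For $P=L((l-1)\rho)\otimes\Delta(\eta)$, the number $m_\la$ is the coefficient of $e^{\la+\rho}$ in $\delta_l\chi(\eta)$. By linearity, \eqref{eq:trace} remains true with $\chi(\eta)$ replaced by any element of $\C[X]^W$.

Take the element $\sum_{w\in W}e^{w(\eta+n\omega)}$, where $\eta\in X$ is arbitrary and $n\gg0$. Only the stabilizer $W_\bullet$ of $\omega$ contributes. So the linear form $\mathcal L$ on $\C[X]$ that sends $e^{\la+\rho}$ to $b(\la)$ for $\la\in\Lambda$, and all other monomials to $0$, satisfies
\[
\mathcal L\Big(\delta_l\,e^{n\omega}\sum_{w\in W_\bullet}e^{w\eta}\Big)=0\qquad(n\gg0).
\]
The left side is a quasi-polynomial in $n$, so it vanishes for $n=0$ too. As $\delta_l$ is anti-invariant, this says that $\sum_{w\in W_\bullet}\sgn(w)\,\mathcal L\circ w$ kills $\delta_l\C[X]$. In terms of the formal series $F=\sum_{\la\in\Lambda}b(\la)e^\la$, it says that
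\[
\delta_l\,\delta_\bullet\,F=0.
\]

Suppose $a\ne0$. The annihilator of $F$ in $\C[X]$ is generated by a polynomial in $e^\omega$, given by the minimal recurrence for $b$. This polynomial has a nonzero root $\zeta$ of multiplicity three. So $\delta_l\delta_\bullet$ vanishes to order at least three along the hypersurface $e^\omega=\zeta$ in $H$. But up to a monomial,
\[
\delta_l\,\delta_\bullet=\prod_{\alpha\in\Phi^+}(e^{l\alpha}-1)\prod_{\alpha\in\Phi^+_\bullet}(e^{\alpha}-1).
\]
Each factor is reduced, and can vanish on a component of that hypersurface only if $\alpha\in\Q\omega$. At most one positive root lies in $\Q\omega$, and it is not in $\Phi_\bullet^+$. This contradiction shows that $a=0$.
\end{proof}

\subsection{}
We return to arbitrary rank and prove Proposition~\ref{prop:refl}. Fix $\la\in\Lambda$ and $i\in\I_\circ$. We must show that $\hat h(r_i\star\la)=\hat h(\la)$. Put $c=\la+\Gamma$. Composing $h$ with the projection onto $A^c$, we may assume $h\in\End(A^c)$.

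Let $J$ be the union of the components of $\{i,\tau i\}\cup\I_\bullet$ that contain $i$ or $\tau i$. This is a diagram of real rank one. A subscript $J$ will refer to its simply connected quantum symmetric pair, with the inherited parameters. Restriction of functions maps $A_\cO$ to $A_{J,\cO}$.

Choose $\nu\in2\Gamma$ whose coordinates in $\I_\circ$ are all positive. Its restriction $\nu_J$ is a positive integer multiple of $\sigma_i$. For large $n$, put $\la'=\la+ln\nu$. Let $N_\cO$ be the sum of the weight spaces of $(A^c_\cO)_{\le\la'}$ with weights in $\la'-\sum_{j\in J}\N\alpha_j$.

This is a $\U_J$-module, and its reduction $N$ is stable under $h$. We have $\Gamma\cap\sum_{j\in J}\Z\alpha_j=\Z\sigma_i$. So $N_\cO$ has a good filtration with one factor for each dominant $\mu\in\la'-\N\sigma_i$. Such a $\mu$ is dominant as soon as $\mu_J$ is. With $c_J=\la_J+\Z\sigma_i$, restriction gives a map
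\[
N_\cO\longrightarrow(A^{c_J}_{J,\cO})_{\le\la'_J}.
\]
It is injective modulo $\hbar$. Indeed, the highest weight vectors of $N$ are the $f_\mu$, they have distinct weights for $\U_J$, and $f_\mu(1)=1$. It is surjective after inverting $\hbar$, since the target is then multiplicity free. So it is an isomorphism.

In particular the good filtration in (S1) passes to $J$. So does (S2), because the Frobenius morphism commutes with restriction. Hence Lemma~\ref{lem:rank1} applies to $A_J$.

Through this isomorphism, $h$ induces an endomorphism of $(A_J^{c_J})_{\le\la_J'}$. By periodicity, its eigenvalue at $\la_J+k\sigma_i$ is $\hat h(\la+k\sigma_i)$, whatever the value of $n$. Lemma~\ref{lem:classes}(1) provides an endomorphism of $A_J^{c_J}$ with these eigenvalues. Finally $(\ka,\sigma_i)=(l-1)(\rho,\sigma_i)=(\ka_J,\sigma_i)$. So the reflection in Lemma~\ref{lem:rank1} corresponds to $r_i\star$, and the proposition follows. \qed

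\section{The indecomposable summands}\label{sec:5}

Recall the set $\Omega$ from \eqref{eq:Omega}. We say that a weight has \emph{Steinberg type} if it lies in $\ka+l\Lambda+\Omega$. This set is a union of $W^\imath_l$-orbits.

\begin{thm}\label{thm:main}
The module $A$ has the decomposition \eqref{eq:main}, with the following summands.
\begin{enumerate}
\item For each $W_l^\imath$-orbit $\mathbf o\subset\Lambda$ not of Steinberg type, there is one infinite-dimensional summand $A_{\mathbf o}$. Its good filtration has the factors $\nabla(\la)$, $\la\in\mathbf o\cap\Lambda^+$, each once.
\item For each $\nu\in\Lambda^+$ and $y\in\Omega\cap\Lambda^+$, there is one projective summand $T(\ka+l\nu+y)$. Its good filtration has the factors $\nabla(\ka+l\nu+y')$, $y'\in Wy$, each once.
\end{enumerate}
All these summands have local endomorphism rings. In particular they are indecomposable, and the decomposition is unique up to isomorphism.
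\end{thm}

It remains to show that a class lies in a single orbit, and to find the finite classes.

\subsection{}\label{sub:op}
Central characters only compare weights under the full group $W$. We therefore construct further endomorphisms of $A$.

\begin{prop}\label{prop:link}
If $\la\sim\la'$, then $\la'\in W_l^\imath\star\la$.
\end{prop}

\begin{proof}
Let $T$ be an $\cO$-free module of finite rank. Let $u=\sum_{\mu\in\Lambda}u_\mu$ be a $\Ui$-invariant vector in $T$, written as a sum of weight vectors, and let $\psi$ be a $\Ui$-invariant functional on $T$. For any $V$, one of the two braidings $R\colon T\otimes V\to V\otimes T$ satisfies
\[
R(u_\mu\otimes w)=v^{(\mu,\la)}\,w\otimes u_\mu
\]
for every highest weight vector $w$ of weight $\la$.

Since $\Ui$ is a right coideal, the map $w\mapsto u\otimes w$ is $\Ui$-linear, and a tensor product of invariant functionals is invariant. So
\[
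\phi\longmapsto(\phi\otimes\psi)\circ R\circ(u\otimes\cdot)
\]
preserves the invariant functionals on $V$, naturally in $V$. It defines an endomorphism $z$ of $A_\cO$. Evaluating on a highest weight vector gives
\begin{equation}\label{eq:eig}
\hat z(\la)=\sum_\mu a_\mu\,v^{(\mu,\la+\rho_\circ)},\qquad a_\mu=v^{-(\mu,\rho_\circ)}\psi(u_\mu).
\end{equation}

We claim that $a_{w\mu}=a_\mu$ for $w\in W^\imath$. By generic semisimplicity, it suffices to treat a Weyl module $T$, with $u$ and $\psi$ defined over $\Z[v,v^{-1}]$. The claim is then the identity
\[
\psi(u_{w\mu})=v^{(w\mu-\mu,\rho)}\psi(u_\mu)
\]
between Laurent polynomials that do not depend on $l$.

Let $l$ be a large prime. The reduction of $\hat z$ is periodic, so it is $W_l^\imath$-invariant by Proposition~\ref{prop:refl}. By \eqref{eq:star}, it is an invariant function of $\la+\rho_\circ$ for the linear action of $W^\imath$. The finitely many characters $\la\mapsto\ep^{(\mu,\la)}$ involved are distinct. So the identity holds at $v=\ep$. As there are infinitely many such $l$, the claim follows.

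Return to the given $l$, and take $T=T_\cO(\eta)$ with $\eta\in\Lambda^+$. By (Q3), there is a map $T\to A_\cO$ that sends a highest weight vector to $f_\eta$ modulo $\hbar$. It gives a functional $\psi$ whose value on that vector is a unit.

In the same way we get a functional $\psi'$, supported on weights in $\Lambda$, on the dual tilting module $T'$. Its value on a lowest weight vector is also a unit, since lowest weight vectors of $A$ do not vanish at $1$. Apply $\psi'\otimes1$ to the coevaluation element of $T'\otimes T$. This gives an invariant $u$ for which $a_\eta$ is a unit, while $a_\mu=0$ unless $\mu\le\eta$.

By triangularity, linear combinations of the reductions of \eqref{eq:eig} realize every element of $\C[\Lambda]^{W^\imath}$, evaluated at the character $\mu\mapsto\ep^{(\mu,\la+\rho_\circ)}$. Invariants separate the orbits of a finite group. So if $\la\sim\la'$, there is $w\in W^\imath$ such that $\gamma=\la'-w\star\la$ satisfies $\ep^{(\mu,\gamma)}=1$ for all $\mu\in\Lambda$. Here we used \eqref{eq:star}, which also gives $\gamma\in\Gamma$.

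Take $\mu=(1-\theta)\omega_i$, with $\omega_i$ a fundamental weight. We get $2(\omega_i,\gamma)\in l\Z$ for all $i$. Since $l$ is prime to each $(\alpha_i,\alpha_i)$, this gives $\gamma\in lQ$. Then $2\gamma=(1-\theta)\gamma\in l\Gamma$, and so $\gamma\in l\Gamma$.
\end{proof}

\subsection{}
For split pairs we have $\Lambda=2X$, $\Gamma=2Q$ and $\ka=(l-1)\rho$. In this case we need one explicit computation.

\begin{lem}\label{lem:split}
Let the pair be split and $\la\in\Lambda^+$. Suppose $\langle i,\la-\ka\rangle=2lk+b$ with $k\ge0$ and $0<b<l$. Then $F_i^{(b)}f_\la$ is a nonzero multiple of $f_{\la-b\alpha_i}$.
\end{lem}

\begin{proof}
The integer $b$ is even, and $n=\langle i,\la\rangle$ equals $(2k+1)l+b-1$. For $1\le r\le b$, we have
\[
E_i^{(r)}F_i^{(b)}f_\la=\begin{bmatrix}n-b+r\\r\end{bmatrix}_iF_i^{(b-r)}f_\la=0,
\]
since $[n-b+1]_i=0$ and $r<l$. So $F_i^{(b)}f_\la$ is killed by all positive divided powers of the $E_j$.

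Put $t_s=(F_i^{(s)}f_\la)(1)$, so that $t_0=1$. The equation $(B_iF_i^{(s)}f_\la)(1)=0$ says that $[s+1]_i\,t_{s+1}$ is a nonzero multiple of $[n-s+1]_i\,t_{s-1}$. For $s=1,3,\dots,b-1$, neither quantum integer vanishes. Hence $t_b\ne0$.
\end{proof}

\begin{prop}\label{prop:finite}
The finite classes are exactly the sets $\ka+l\nu+Wy$ with $\nu\in\Lambda^+$ and $y\in\Omega\cap\Lambda^+$. Their union is the set of dominant weights of Steinberg type. The corresponding summands are the modules $T(\ka+l\nu+y)$.
\end{prop}

\begin{proof}
(1) We first show that these sets are classes. We may assume that the pair is quasi-split. Put $\la^+=\ka+l\nu+y$ and $\la^-=\ka+l\nu+w_0y$. The submodule generated by $f_{\la^+}$ contains $f_{\ka+l\nu+y'}$ for all $y'\in Wy$. This is trivial for $y=0$, and otherwise follows by iterating Lemma~\ref{lem:split}.

By (Q2), $T=T(\la^+)$ is the injective hull and projective cover of $L(\la^-)$. So its submodule $\Delta(\la^+)$ has socle $L(\la^-)$, and by reciprocity
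\[
[\Delta(\la^+):L(\la^-)]=(T:\Delta(\la^+))=1.
\]
The map $\Delta(\la^+)\to A$ has $f_{\la^-}$ in its image, so it does not kill the socle. By (Q3) it extends to $T$, and the extension is injective.

Thus $T$ is an indecomposable direct summand of $A$. Its highest weight vectors form a class, which contains $\ka+l\nu+Wy$ and has largest element $\la^+$. Distinct pairs $(\nu,y)$ give distinct $\la^+$, and hence distinct classes.

By Proposition~\ref{prop:link}, these classes consist of weights of Steinberg type. On the other hand, if $\ka+l\nu+y'$ is dominant, with $\nu\in\Lambda$ and $y'\in\Omega$, then $\nu$ is dominant by the definition of $\Omega$. So the sets $\ka+l\nu+Wy$ cover all dominant weights of Steinberg type. Therefore each of them is a whole class.

(2) Conversely, let $\la$ belong to a finite class $\pi$. We show that $\la$ has Steinberg type. By Proposition~\ref{prop:dich}(2), we may assume that its coordinates in $\I_\circ$ are all large.

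By Theorem~\ref{thm:dual}, the dual of $A_\pi$ is the direct summand $e_\pi^\dagger A$. So $A_\pi$ and its dual both have good filtrations, and $A_\pi=T(\la^+)$ for some $\la^+$. Put $\mu=(\la^+)^*$. Then $f_\mu\in e_\pi^\dagger A$ pairs nontrivially with a lowest weight vector $g\in A_\pi$. By Lemma~\ref{lem:free}(1), $E_j^{l-1}g\ne0$ for all $j$. So every coordinate of $\mu$, and hence of $\la^+$, is at least $l-1$. As $\la^+\in\mathfrak a$, the pair is quasi-split.

Write $\la^+=\ka+l\nu+y$ with $y$ restricted and $\nu\in X^+$. Let $D$ be the support of $\phi_y$. It contains $Wy$ and lies in the convex hull of $Wy$. By (Q2), $\ch A_\pi$ is a combination of the $\chi(\ka+l\nu+\eta)$, $\eta\in D$. Since $\chi(\la)$ occurs in it, $l\nu$ lies within a bounded distance of $\la$. So $\nu$ is far from the walls, and
\[
\pi=\ka+l\nu+D.
\]
In particular $wy-y\in\Gamma$ for all $w\in W$.

If the pair is not split, then $\mathfrak a$ contains no nonzero $W$-stable subspace. So $y=0$, and $\la=\ka+l\nu$ has Steinberg type by \eqref{eq:sat}.

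If the pair is split, then $\langle i,y\rangle\alpha_i\in2Q$ for all $i$. So $y$, and therefore $\nu$, lies in $2X$. Suppose $y\notin\Omega$. Every positive coroot is reached by adding simple coroots one at a time through positive coroots, and each step raises the pairing with $y$ by less than $l$. The pairings are even, so one of them lies strictly between $l$ and $2l$. Thus there are $y'\in Wy$ and $i\in\I$ with
\[
\langle i,y'\rangle=2l-b,\qquad0<b<l.
\]
Lemma~\ref{lem:split}, applied to $\ka+l\nu+y'+b\alpha_i$, shows that this weight lies in $\pi$. So $y'+b\alpha_i\in D$. This is impossible, since $y'+b\alpha_i$ is longer than $y$. Hence $y\in\Omega$, and $\pi$ is one of the classes found in (1).
\end{proof}

\subsection{}
We can now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:classes}(2), we only have to list the classes. Proposition~\ref{prop:finite} treats the weights of Steinberg type, and shows that every other class $\pi$ is infinite.

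For such a class, $\hat e_\pi$ is periodic by Proposition~\ref{prop:dich}. It is then $W_l^\imath$-invariant by Proposition~\ref{prop:refl}. By Proposition~\ref{prop:link}, $\pi$ lies in a single orbit $\mathbf o$. Hence $\pi=\mathbf o\cap\Lambda^+$. Uniqueness follows from the Krull--Schmidt--Azumaya theorem. \qed

\begin{rem}
For $(SL_2,SO_2)$ every spherical weight has Steinberg type, so $A$ is a sum of finite-dimensional projective modules. For $(SL_3,SO_3)$ and $l=3$ there is exactly one infinite-dimensional summand, and it contains the constants. For a pair that is not quasi-split, $A$ has only finitely many indecomposable summands, and all are infinite-dimensional. For the diagonal pair, Theorem~\ref{thm:main} recovers the blocks of the quantum group \cite{Th94}.
\end{rem}

\end{document}
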